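# Changes of variable in fractional Sobolev spaces: a capacitary characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The homeomorphisms that preserve the Sobolev space $W^{s,p}(\mathbb R^n)$, $0<s<1$, are understood on the real line and in the conformal case $sp=n$. For $n\ge2$ and $sp<n$, a necessary and sufficient condition has been missing. We give one for all Borel maps whenever $sp>1$: a composition operator is bounded if and only if it satisfies a testing inequality for truncated capacitary potentials. The proof has two parts. First, we prove a two-weight inequality for sums along chains of dyadic cubes. Second, we use continuity on almost every line to reduce the composition problem to this inequality. For Banach-valued functions, the criterion holds for all $0<s<1<p<\infty$. Finally, an example shows that it can fail to be necessary for scalar functions when $sp<1$.

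**Mathematics subject classifications (2020).** 46E35, 47B33, 31C45, 42B25

## 1. Introduction

A map $\varphi$ acts on functions through the composition operator $C_\varphi f=f\circ\varphi$, known in dynamics as the Koopman operator. Its boundedness on a Sobolev space expresses that regularity survives a change of coordinates or transport by a flow. For first-order spaces, the admissible homeomorphisms are described by a pointwise distortion inequality, or by their effect on condenser capacities; see the survey [8].

For smoothness $0<s<1$, the problem was taken up by Vodop'yanov [21] and by Bourdaud and Sickel [4]. Homeomorphisms of the real line were treated in [3, 4, 2], and higher smoothness on the line in [12]. For $n\ge2$ and $sp=n$, a homeomorphism acts boundedly on the homogeneous space exactly when it is quasiconformal; see [13, Corollary 1.2] and [14]. For $sp<n$, Hencl and Koskela [11] and Oliva and Prats [19] estimated the loss of integrability under quasiconformal maps. Liu and Xiao [17] recently obtained a capacity criterion for quasisymmetric maps on the related spaces $Q_\alpha$. To our knowledge, no characterization is known for $W^{s,p}(\mathbb R^n)$ with $n\ge2$ and $sp<n$, even among homeomorphisms.

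The difficulty is that the norm is nonlocal. One has to bound $\iint|f(\xi)-f(\zeta)|^p\,d\nu$ for a measure $\nu$ on pairs of points. Maz'ya [18] studied such inequalities with $\|\nabla f\|_{L^p}$ on the right. For $p>1$, he characterized them by condenser capacities when the exponent on the left exceeds $p$, and gave a sufficient condition for equal exponents. In our problem the exponents are equal.

In this paper, we solve the change of variable problem for $sp>1$, without assuming injectivity or continuity of $\varphi$. For a measure $\mu\ge0$, consider the truncated Wolff potential
$$
W\mu(\xi,r)=\int_0^{\min(r,1)}\Big(\frac{\mu(\mathbb B(\xi,t))}{t^{n-sp}}\Big)^{\frac1{p-1}}\frac{dt}t .
$$
For $1<sp<n$, we prove that $C_\varphi$ is bounded on $W^{s,p}(\mathbb R^n)$ if and only if there is $K<\infty$ such that
$$
\int W\mu(\varphi(x),1)^p\,dx+\iint\frac{W\mu\big(\varphi(x),|\varphi(x)-\varphi(y)|\big)^p}{|x-y|^{n+sp}}\,dx\,dy\le K\int W\mu(\xi,1)\,d\mu(\xi)\tag{1.1}
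$$
for all finite measures $\mu$. The main result, Theorem 5.1, is sharper: it only tests the equilibrium potentials of finitely many dyadic cubes, which are solutions of finite minimum-norm problems. There are two ingredients.

(i) A *two-weight theorem* (Theorem 3.1). An inequality for sums along arbitrary chains of cubes holds as soon as it holds for equilibrium potentials.

(ii) The *removal of cancellation* (Theorem 4.7). If $sp>1$, boundedness of $C_\varphi$ is equivalent to such a positive inequality.

We build on dyadic Wolff potentials [10], potential theory on trees [1], and stopping times for positive dyadic operators [5, 20]. In the classical two-weight theory, the sum runs over all cubes containing a point. Here the truncation varies with the pair $(x,y)$, so the sets on which the individual cubes act are no longer nested.

Section 2 introduces the potentials. Sections 3 and 4 establish (i) and (ii), and Section 5 combines them. Section 6 contains the example, and Section 7 states what remains open.

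**Notation.** Throughout, $1<p<\infty$ and $p'=p/(p-1)$. The open ball with center $\xi$ and radius $t$ is $\mathbb B(\xi,t)$. For a cube $Q$, $\ell(Q)$ is its side length, $kQ$ its concentric dilate, and $f_Q$ the mean of $f$ over $Q$. Constants $C$ depend only on the dimensions and exponents, and $C_p$ only on $p$.

## 2. Sobolev spaces and dyadic potentials

### 2.1. Composition operators

For a Banach space $X$ and $f:\mathbb R^n\to X$, set
$$
[f]_{s,p}^p=\iint\frac{\|f(\xi)-f(\zeta)\|^p}{|\xi-\zeta|^{n+sp}}\,d\xi\,d\zeta,\qquad \|f\|_{s,p}^p=\|f\|_{L^p}^p+[f]_{s,p}^p .
$$
We allow different dimensions and orders. Let $0<s,\sigma<1$, and let $\varphi:\mathbb R^m\to\mathbb R^n$ be a Borel map. Denote by $N_X(\varphi)\in[0,\infty]$ the least constant in
$$
\|f\circ\varphi\|_{\sigma,p}^p\le N_X(\varphi)\,\|f\|_{s,p}^p,\qquad f\in C_c^\infty(\mathbb R^n;X).
$$
We call $C_\varphi:W^{s,p}(\mathbb R^n)\to W^{\sigma,p}(\mathbb R^m)$ *bounded* if $N_{\mathbb R}(\varphi)<\infty$.

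Put $d\mathfrak m=|x-y|^{-m-\sigma p}\,dx\,dy$, and define a measure $\nu_\varphi$ on $\mathbb R^n\times[0,\infty)$ by
$$
\int\Phi\,d\nu_\varphi=\int\Phi(\varphi(x),1)\,dx+\iint\Phi\big(\varphi(x),|\varphi(x)-\varphi(y)|\big)\,d\mathfrak m .
$$

### 2.2. Condensers

Let $\mathcal D$ be the family of half-open dyadic cubes in $\mathbb R^n$ of side at most $1$. For sequences $a=(a_Q)_{Q\in\mathcal D}$, set
$$
c_Q=\ell(Q)^{n-sp},\qquad \|a\|^p=\sum_Qc_Q|a_Q|^p,\qquad Ta(\xi,r)=\sum_{Q\ni\xi,\ \ell(Q)\le r}a_Q .
$$
A *condenser* $(E,R)$ consists of a cube $R\in\mathcal D$ and a nonempty finite family $E$ of pairwise disjoint dyadic subcubes of $R$. Its capacity is
$$
\operatorname{cap}(E,R)=\min\Big\{\|\rho\|^p:\ \sum_{P\subseteq Q\subseteq R}\rho_Q\ge1\ \text{ for all }P\in E\Big\}.
$$
The unique minimizer $\rho^{E,R}$ vanishes outside the subcubes of $R$. By the Karush–Kuhn–Tucker conditions, it is nonnegative and there are $\mu_P\ge0$ with
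$$
c_Q\big(\rho^{E,R}_Q\big)^{p-1}=\sum_{P\in E,\ P\subseteq Q}\mu_P,\qquad Q\subseteq R.\tag{2.1}
$$
Moreover, the constraint at $P$ is an equality whenever $\mu_P>0$. Thus $T\rho^{E,R}$ is a truncated dyadic Wolff potential of the equilibrium masses $\mu_P$.

For a Borel measure $\nu$ on $\mathbb R^n\times[0,\infty)$, define the operator constant and the testing constant
$$
\Lambda(\nu)=\sup_{a\ge0,\ \|a\|=1}\int(Ta)^p\,d\nu,\qquad B(\nu)=\sup_{(E,R)}\frac{\int(T\rho^{E,R})^p\,d\nu}{\operatorname{cap}(E,R)} .
$$

## 3. A two-weight inequality for truncated potentials

In this section, the weights $c_Q>0$ may be arbitrary.

**Theorem 3.1.** *For every $\nu$, we have $B(\nu)\le\Lambda(\nu)\le C_pB(\nu)$.*

The first inequality is clear. For the second, assume $B=B(\nu)<\infty$. By monotone convergence, it suffices to consider sequences supported in a finite family $\mathcal F\subset\mathcal D$ that contains all ancestors of its members. For the rest of the section, all cubes belong to $\mathcal F$, and $\Lambda$ is the best constant for such sequences.

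A *chain* is a set $\gamma=\{Q:P\subseteq Q\subseteq R\}$, with *top* $R$ and *bottom* $P$. The cubes occurring in $Ta(\xi,r)$ form a chain or the empty set. Let $\nu_\gamma$ be the measure of the set of $(\xi,r)$ producing $\gamma$. Writing $a(S)=\sum_{Q\in S}a_Q$, we have
$$
\int(Ta)^p\,d\nu=\sum_\gamma\nu_\gamma\,a(\gamma)^p .
$$
The condenser $(\{Q\},Q)$ gives
$$
\sum_{\gamma\ni Q}\nu_\gamma\le Bc_Q .\tag{3.1}
$$
In particular, $\Lambda<\infty$.

### 3.1. From condensers to flows

A *flow from $R$* is a sequence of the form $\theta_Q=\sum_{P\subseteq Q}\mu_P$ for $Q\subseteq R$, and $\theta_Q=0$ otherwise, where $\mu_P\ge0$. Its *mass* is $\theta_R$, its *gradient* is $\rho_Q=(\theta_Q/c_Q)^{p'-1}$, and its *height* is $H=\max_\gamma\rho(\gamma)$.

**Lemma 3.2.** *For $0<\varepsilon<1$, every flow satisfies*
$$
\sum_\gamma\nu_\gamma\,\rho(\gamma)^p\le B^*H\theta_R,\qquad\text{where } B^*=C_p\big(\varepsilon\Lambda+\varepsilon^{-2p}B\big).
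$$

*Proof.* By homogeneity, assume $H=1$. For $Q\subseteq R$, put $u(Q)=\sum_{Q\subseteq Q'\subseteq R}\rho_{Q'}$ and $u^-(Q)=u(Q)-\rho_Q$. Then
$$
\|\rho\|^p=\sum_Q\theta_Q\rho_Q=\sum_P\mu_Pu(P)\le\theta_R .
$$
For $t\in\{\varepsilon,2\varepsilon,\dots\}$ with $t\le1$, let $E_t$ consist of the maximal cubes $P\subseteq R$ with $u(P)\ge t$. Set $\rho^t=t\rho^{E_t,R}$ and $\theta^t_Q=c_Q(\rho^t_Q)^{p-1}$, and define $u^t$ from $\rho^t$ as above. Since $\rho/t$ is admissible for $(E_t,R)$, we have $\|\rho^t\|^p\le\theta_R$. Let $U_t$ be the set of subcubes of $R$ that contain a member of $E_t$.

**Step 1.** *We have $u^t\le u$ on $U_t$.* Otherwise, take a maximal $Q\in U_t$ with $u^t(Q)>u(Q)$. Then $\theta^t_Q>\theta_Q$. If $Q\notin E_t$, then by (2.1), $\theta^t_Q$ is the sum of the values of $\theta^t$ on the children of $Q$ in $U_t$. The corresponding sum for $\theta$ is at most $\theta_Q$. Hence some child in $U_t$ satisfies $\theta^t>\theta$, and therefore also $u^t>u$.

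Continuing, we reach $P\in E_t$ with $\theta^t_P>0$ and $u^t(P)>u(P)\ge t$. This is impossible, because $\theta^t_P>0$ forces $u^t(P)=t$.

**Step 2.** *If $u^-(Q)<t-\varepsilon$, then*
$$
\bar\theta^t_Q:=\sum_{P\in E_t,\ P\subseteq Q}\theta_P\le\varepsilon^{1-p}\theta^t_Q .
$$
Suppose not. Both $\bar\theta^t$ and $\theta^t$ are additive over children above $E_t$. So there is a chain $\gamma$ from $Q$ down to a member of $E_t$ on which $\theta\ge\bar\theta^t>\varepsilon^{1-p}\theta^t$. On this chain, $\rho>\rho^t/\varepsilon$. By Step 1, $\rho^t(\gamma)\ge t-u^-(Q)>\varepsilon$. Thus $\rho(\gamma)>1$, a contradiction.

**Step 3.** *Splitting the flow.* For $Q\subseteq R$, let $t(Q)$ be the multiple of $\varepsilon$ in $(u^-(Q)+\varepsilon,\,u^-(Q)+2\varepsilon]$. Write $\theta_Q=\theta'_Q+\theta''_Q$, where $\theta'_Q$ collects the masses $\mu_P$ with $u(P)\ge t(Q)$. Then $\theta'_Q=\bar\theta_Q^{t(Q)}$ if $t(Q)\le1$, and $\theta'_Q=0$ otherwise.

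For $\rho''=(\theta''/c)^{p'-1}\le\rho$, we obtain
$$
\|\rho''\|^p\le\sum_Q\theta''_Q\rho_Q\le\sum_P\mu_P\sum_{\substack{P\subseteq Q\subseteq R\\ u(P)<u^-(Q)+2\varepsilon}}\rho_Q\le2\varepsilon\theta_R .
$$
By Step 2, $\rho\le2^{p'-1}\big(\rho''+\varepsilon^{-1}\sum_t\rho^t\big)$. Estimate $\rho''$ using $\Lambda$, and each of the at most $1/\varepsilon$ sequences $\rho^t$ using $B$. Minkowski's inequality gives the claim. ∎

### 3.2. Proof of Theorem 3.1

We show that
$$
\Lambda\le C_p(B+B^*).\tag{3.2}
$$
For sufficiently small $\varepsilon=\varepsilon(p)$, the term $\varepsilon\Lambda$ in $B^*$ can then be absorbed, and the theorem follows. We may assume $\Lambda>2\cdot16^pB$.

**Step 1.** *The extremal sequence.* Choose $a\ge0$ with $\|a\|=1$ and $\sum_\gamma\nu_\gamma a(\gamma)^p=\Lambda$. This sequence also maximizes $\sum_\gamma\nu_\gamma|a(\gamma)|^p$ among real sequences of norm one. With $\omega_\gamma=\Lambda^{-1}\nu_\gamma a(\gamma)^{p-1}$, the Lagrange condition and the normalization give
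$$
\sum_{\gamma\ni Q}\omega_\gamma=c_Qa_Q^{p-1},\qquad\sum_\gamma\omega_\gamma a(\gamma)=1.\tag{3.3}
$$
Call $\gamma$ *regular* if $\omega_\gamma>0$ and $a_Q\le a(\gamma)/16$ for all $Q\in\gamma$. By (3.1), the other chains contribute at most $16^pB/\Lambda<1/2$ to the second sum in (3.3). From now on, $\gamma$ and $\pi$ denote regular chains.

Put $u(Q)=\sum_{Q'\supseteq Q}a_{Q'}$. The intervals $(u(Q)-a_Q,u(Q)]$, $Q\in\gamma$, partition an interval $I_\gamma$ of length $a(\gamma)$. Choose an integer $j_\gamma$ with $a(\gamma)/4<2^{j_\gamma}\le a(\gamma)/2$, and a dyadic interval $J_\gamma\subseteq I_\gamma$ of length $2^{j_\gamma}$. Dyadic intervals are taken open on the left and closed on the right. Define
$$
\gamma^-=\{Q\in\gamma:\ u(Q)\text{ lies in the left half of }J_\gamma\}.
$$
This half has length greater than $a(\gamma)/8$, so $a(\gamma^-)\ge a(\gamma)/16$. Hence $\sum_\gamma\omega_\gamma a(\gamma^-)\ge1/32$.

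For $j\in\mathbb Z$, set
$$
\Theta_j(Q)=\sum\{\omega_\pi:\ j_\pi\ge j,\ Q\in\pi,\ u(Q)\in J_\pi\},\qquad\rho_j(Q)=\big(\Theta_j(Q)/c_Q\big)^{p'-1},
$$
and $\Theta_\infty=0$. By (3.3), $\rho_j\le a$.

Let $\Xi_Q$ be the sum of the $\omega_\gamma$ with $Q\in\gamma^-$. Order the chains by decreasing $j_\gamma$. Hölder's inequality and the elementary bound $(\sum x_i)^{p'}\le p'\sum_ix_i(x_1+\dots+x_i)^{p'-1}$ give
$$
32^{-p'}\le\Big(\sum_Qa_Q\Xi_Q\Big)^{p'}\le\sum_Qc_Q^{1-p'}\Xi_Q^{p'}\le p'\sum_\gamma\omega_\gamma\,\rho_{j_\gamma}(\gamma^-).
$$
Another application of Hölder's inequality yields
$$
\Lambda\le C_p\sum_\gamma\nu_\gamma\,\rho_{j_\gamma}(\gamma^-)^p .\tag{3.4}
$$

**Step 2.** *Tents.* Let $J_j(Q)$ be the dyadic interval of length $2^j$ containing $u(Q)$. The *tent* with top $R$ and level $j$ is
$$
\Delta(R,j)=\{Q\subseteq R:\ u(Q)\in J_j(R)\}.
$$
Suppose that $\pi$ contributes to $\Theta_j$ somewhere on this tent. Then $J_j(R)\subseteq J_\pi$. The values of $u$ on cubes above the top of $\pi$ lie to the left of $I_\pi$. So $\pi\cap\Delta(R,j)$ is a chain with top $R$, and $\pi$ contributes on all of it.

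Consequently, $\Theta_j$ restricted to the tent is a flow from $R$ of mass $\Theta_j(R)$. If $a_R\le2^j$, its height is at most $2^{j+1}$, because $\rho_j\le a$. In that case, Lemma 3.2 gives
$$
\sum_\gamma\nu_\gamma\,\rho_j\big(\gamma\cap\Delta(R,j)\big)^p\le2^{j+1}B^*\Theta_j(R).\tag{3.5}
$$

**Step 3.** *Selection.* We select tents for the levels $j$ from $\max j_\gamma$ down to $\min j_\gamma$. Let $\lambda_j(Q)$ be the least level $i\ge j$ of a selected tent containing $Q$, or $\infty$ if there is none. Call $Q$ *$j$-critical* if

- $a_Q\le2^j$,
- $u(Q)$ lies in the left half of $J_j(Q)$, and
- $\Theta_j(Q)>2\Theta_{\lambda_{j+1}(Q)}(Q)$.

Select $\Delta(R,j)$ whenever $R$ is maximal among the $j$-critical cubes with the same interval $J_j(R)$. The selected tents of level $j$ are disjoint and cover all $j$-critical cubes. Therefore
$$
0<\Theta_j(Q)\le2\Theta_{\lambda_j(Q)}(Q)\qquad\text{for }Q\in\gamma^-,\ j=j_\gamma .\tag{3.6}
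$$
For a selected tent $\Delta=\Delta(R,j)$, write $j_\Delta=j$ and $M_\Delta=\Theta_j(R)$.

**Step 4.** *Packing.* We claim that
$$
\sum_\Delta2^{j_\Delta}M_\Delta\le2.\tag{3.7}
$$
Say that a selected tent $\Delta(R,j)$ is *charged to* $\pi$ if $R\in\pi$, $u(R)\in J_\pi$ and $j\le j_\pi<\lambda_{j+1}(R)$. Since $R$ is $j$-critical,
$$
M_\Delta\le2\big(\Theta_j(R)-\Theta_{\lambda_{j+1}(R)}(R)\big)=2\sum\{\omega_\pi:\ \Delta\text{ is charged to }\pi\}.
$$
Fix $\pi$. The intervals $J_j(R)$ of the tents charged to $\pi$ lie in $J_\pi$. We show that their right halves are disjoint.

Take two distinct such tents $\Delta(R,j)$ and $\Delta(R',j')$ with $J_{j'}(R')\subseteq J_j(R)$. Their tops are nested, since both belong to $\pi$. Selected tents of equal level are disjoint, so $j'<j$. If $R'\subseteq R$, then $R'\in\Delta(R,j)$ and $\lambda_{j'+1}(R')\le j\le j_\pi$, contrary to the definition of charging. Hence $R'\supset R$ and $u(R')\le u(R)$. It follows that $J_{j'}(R')$ lies in the left half of $J_j(R)$, as required.

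The sum of $2^{j_\Delta}$ over the tents charged to $\pi$ is thus at most $2\cdot2^{j_\pi}\le a(\pi)$. Now (3.3) proves (3.7).

**Step 5.** *Each chain needs at most two tents.* Fix $\gamma$ and put $j=j_\gamma$. Let $Q_0$ be the top of $\gamma^-$ and $j_0=\lambda_j(Q_0)$, which is finite by (3.6). The selected tent $\Delta_0\ni Q_0$ of level $j_0\ge j$ contains all of $\gamma^-$. Hence $\lambda_j\le j_0$ on $\gamma^-$.

Suppose that $\lambda_j<j_0$ somewhere on $\gamma^-$, and let $R_1$ be the largest cube where this happens. Let $\Delta_1\ni R_1$ be the selected tent of level $\lambda_j(R_1)$. The parent of $R_1$ lies in $\gamma^-$ but not in $\Delta_1$, although its $u$-value lies in the interval of $\Delta_1$. Therefore $R_1$ is the top of $\Delta_1$. We also have $a_{R_1}\le2^j$ and, by (3.6), $\Theta_j(R_1)\le2M_{\Delta_1}$.

Applying (3.6) to the cubes above $R_1$, we find
$$
\rho_j(\gamma^-)\le2^{p'-1}\rho_{j_0}(\gamma\cap\Delta_0)+\rho_j\big(\gamma\cap\Delta(R_1,j)\big).
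$$
The last term is absent if there is no such $R_1$. Group the first terms according to $\Delta_0$ and the second according to $(\Delta_1,j)$. By (3.5) and (3.7),
$$
\sum_\gamma\nu_\gamma\,\rho_{j_\gamma}(\gamma^-)^p\le C_pB^*\sum_\Delta M_\Delta\Big(2^{j_\Delta}+\sum_{j\le j_\Delta}2^j\Big)\le C_pB^* .
$$
Together with (3.4), this proves (3.2). ∎

**Remark 3.3.** It is not enough to bound the mass of the chains that cross a condenser. Consider one chain of $2^M$ cubes with unit weights. For $0\le k\le M$, divide it into consecutive blocks of length $2^k$, each of mass $2^{-k(p-1)}$. The blocks containing a given subchain of length $L$ have total mass at most $C_pL^{1-p}$, and $L^{1-p}$ is the capacity of that subchain. Nevertheless, $a\equiv1$ shows that $\Lambda\ge M+1$.

## 4. Composition operators and truncated potentials

We return to $c_Q=\ell(Q)^{n-sp}$ and compare $N_X(\varphi)$ with $\Lambda(\nu_\varphi)$. In integrals against $\mathfrak m$, we write $\xi=\varphi(x)$, $\zeta=\varphi(y)$ and $r=|\xi-\zeta|$. We also fix $\kappa=4\sqrt n$.

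### 4.1. The upper bound

**Proposition 4.1.** *For every Banach space $X$, we have $N_X(\varphi)\le C\Lambda(\nu_\varphi)$.*

*Proof.* Given $f$, let $a_Q$ be the mean of $\|f-f_{5Q}\|$ over $5Q$. If $\ell(Q)=1$, add $\|f_Q\|$. By Jensen's inequality,
$$
\|a\|^p\le C\|f\|_{L^p}^p+C\sum_Q\ell(Q)^{-n-sp}\iint_{5Q\times5Q}\|f(\xi)-f(\zeta)\|^p\,d\xi\,d\zeta\le C\|f\|_{s,p}^p .
$$
For the last step, note that a pair $(\xi,\zeta)$ occurs for at most $5^n$ cubes of each size, and only when $\ell(Q)\ge|\xi-\zeta|/(5\sqrt n)$.

Telescoping gives $\|f(\xi)-f_Q\|\le C\,Ta(\xi,\ell(Q))$ for $\xi\in Q$. In particular, $\|f(\xi)\|\le C\,Ta(\xi,1)$.

If $0<r=|\xi-\zeta|<1$, take cubes $Q\ni\xi$ and $Q'\ni\zeta$ of the same side $\ell$, with $\ell\le r<2\ell$. Then $Q'\subset5Q$, so $\|f_Q-f_{Q'}\|\le Ca_Q$. Hence
$$
\|f(\xi)-f(\zeta)\|\le C\big(Ta(\xi,r)+Ta(\zeta,r)\big).
$$
For $r\ge1$, this follows from the bound on $\|f(\xi)\|$. Integrate and use the symmetry of $\mathfrak m$. ∎

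### 4.2. Sums of bump functions

Let $\eta_Q$ be rescaled translates of one smooth function, with $\mathbf 1_Q\le\eta_Q\le\mathbf 1_{2Q}$. For finitely supported $a\ge0$, set
$$
F_a=(a_Q\eta_Q)_{Q\in\mathcal D}\in C_c^\infty(\mathbb R^n;\ell^1),\qquad f_a=\sum_Qa_Q\eta_Q .
$$
The next lemma is the usual atomic estimate; compare [7] and [13, Section 2].

**Lemma 4.2.** *We have $\|f_a\|_{s,p}\le\|F_a\|_{s,p}\le C\|a\|$.*

*Proof.* The first inequality is the triangle inequality. Let $F_k$ and $a^{(k)}$ be the parts of $F_a$ and $a$ belonging to cubes of side $2^{-k}$. Bounded overlap gives
$$
\|F_k\|_{L^p}\le C2^{-ks}\|a^{(k)}\|,\qquad\|F_k(\cdot+h)-F_k\|_{L^p}\le C\min(1,2^k|h|)\,2^{-ks}\|a^{(k)}\| .
$$
The first bound controls $\|F_a\|_{L^p}$. For $i\in\mathbb Z$ and $|h|\le2^{-i}$, the second gives
$$
2^{is}\|F_a(\cdot+h)-F_a\|_{L^p}\le C\sum_k2^{-|i-k|\min(s,1-s)}\|a^{(k)}\| .
$$
Sum the $p$-th powers over $i$ and apply Young's inequality. ∎

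Cubes that are large compared with $r$ are accounted for by
$$
Sa(\xi,r)=\sum\Big\{a_Q\frac r{\ell(Q)}:\ \ell(Q)>r/\kappa,\ \operatorname{dist}(\xi,2Q)\le r\Big\}.
$$
Directly from the definitions,
$$
Ta(\xi,r)\le Ta(\xi,r/\kappa)+Sa(\xi,r).\tag{4.1}
$$

**Lemma 4.3.** *For $a\ge0$, we have $\iint Sa(\xi,r)^p\,d\mathfrak m\le CN_{\mathbb R}(\varphi)\|a\|^p$.*

*Proof.* Let $P\in\mathcal D$. If $\xi\in P$ and $r\ge\kappa\ell(P)$, then $\eta_P(\xi)-\eta_P(\zeta)=1$. By Lemma 4.2,
$$
\mathfrak m\{\xi\in P,\ r\ge\kappa\ell(P)\}\le CN_{\mathbb R}(\varphi)c_P .
$$
For $k\ge0$, let $S_ka$ be the part of $Sa$ with $2^{-k-1}\le r/(\kappa\ell(Q))<2^{-k}$. At each point it has at most $C$ terms. The points $\xi$ at which a given $Q$ can occur are covered by $C2^{kn}$ cubes $P$ of side $2^{-k-1}\ell(Q)$. Consequently,
$$
\iint(S_ka)^p\,d\mathfrak m\le CN_{\mathbb R}(\varphi)\,2^{-kp}\sum_Qa_Q^p\,2^{kn}\big(2^{-k}\ell(Q)\big)^{n-sp}=CN_{\mathbb R}(\varphi)\,2^{-k(1-s)p}\|a\|^p .
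$$
Since $s<1$, Minkowski's inequality completes the proof. ∎

**Proposition 4.4.** *We have $\Lambda(\nu_\varphi)\le CN_{\ell^1}(\varphi)$.*

*Proof.* For finitely supported $a\ge0$,
$$
Ta(\xi,1)\le\|F_a(\xi)\|_{\ell^1},\qquad Ta(\xi,r/\kappa)\le\|F_a(\xi)-F_a(\zeta)\|_{\ell^1}.
$$
Combine these with (4.1), Lemmas 4.2 and 4.3, and $N_{\mathbb R}\le N_{\ell^1}$. ∎

### 4.3. Removing cancellation

For scalar functions, $f_a(\xi)$ and $f_a(\zeta)$ may both be large and cancel. We will find a point on a curve from $\xi$ to $\zeta$ at which all small bumps vanish.

Write cubes as $2^{-k}(z+[0,1)^n)$. Divide $\mathcal D$ into $3^{n+1}$ *classes* according to the residues of $k$ and of the entries of $z$ modulo $3$. Separations of this kind are familiar from the theory of Nagata dimension [15].

**Lemma 4.5.** *Let $\mathcal A$ be a finite subset of one class, consisting of cubes of side at most $\delta$. Every connected subset of $\bigcup_{Q\in\mathcal A}\overline{2Q}$ has diameter at most $3\delta$ in the maximum norm.*

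*Proof.* We use induction on the number of side lengths. Let $\ell$ be the largest. The sets $\overline{2Q}$ with $\ell(Q)=\ell$ are at mutual distance at least $\ell$. All other cubes have side at most $\ell/8$, so the components of the union of their closed doubles have diameter at most $3\ell/8$. Each such component meets at most one of the large sets. Every component of the full union therefore has diameter at most $2\ell+3\ell/4$. ∎

We use the one-dimensional Morrey embedding [6, Theorem 8.2] in its scaled form. If $1/p<\tau<1$ and the following integral is finite on a bounded interval $I$, then $g$ has a continuous representative satisfying
$$
(\operatorname{osc}_Ig)^p\le C|I|^{\tau p-1}\iint_{I\times I}\frac{|g(w)-g(w')|^p}{|w-w'|^{1+\tau p}}\,dw\,dw' .\tag{4.2}
$$

**Lemma 4.6.** *If $\sigma p>1$ and $g:\mathbb R\to\mathbb R$ is continuous, then*
$$
\iint_{t<t'}\frac{(\operatorname{osc}_{[t,t']}g)^p}{|t-t'|^{1+\sigma p}}\,dt\,dt'\le C[g]_{\sigma,p}^p .
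$$

*Proof.* Apply (4.2) with a fixed $\tau\in(1/p,\sigma)$ and change the order of integration. For $w<w'$,
$$
\iint_{t\le w,\ t'\ge w'}|t-t'|^{-2-(\sigma-\tau)p}\,dt\,dt'=C|w-w'|^{-(\sigma-\tau)p},
$$
which gives the claim. ∎

**Theorem 4.7.** *If $\sigma p>1$, then $\Lambda(\nu_\varphi)\le CN_{\mathbb R}(\varphi)$.*

*Proof.* Assume $N_{\mathbb R}(\varphi)<\infty$. Polar coordinates give, for $\Phi\ge0$,
$$
\iint\Phi\,d\mathfrak m=\frac12\int_{S^{m-1}}\int_{\vartheta^\perp}\iint\frac{\Phi(z+t\vartheta,z+t'\vartheta)}{|t-t'|^{1+\sigma p}}\,dt\,dt'\,dz\,d\vartheta .\tag{4.3}
$$

**Step 1.** *Continuity on lines.* Choose countably many functions $g_i\in C_c^\infty(\mathbb R^n)$ that separate the points of the compactification $\mathbb R^n\cup\{\infty\}$. They embed it as a compact subset of $\mathbb R^{\mathbb N}$.

By (4.2) and (4.3), on almost every line all the functions $g_i\circ\varphi$ have continuous representatives. The resulting continuous map into $\mathbb R^{\mathbb N}$ takes values in that compact subset almost everywhere, hence everywhere. Thus, on almost every line, $\varphi$ agrees almost everywhere with a continuous curve $\Gamma:\mathbb R\to\mathbb R^n\cup\{\infty\}$.

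**Step 2.** *A pointwise estimate.* By Minkowski's inequality and monotone convergence, it suffices to treat $a\ge0$ with finite support in one class. Put $f=f_a$ and $f(\infty)=0$. Let $\xi=\Gamma(t)$ and $\zeta=\Gamma(t')$ be finite, with $r=|\xi-\zeta|>0$. Split $f=f_0+f_1$, where $f_0$ collects the cubes with $\ell(Q)\le r/\kappa$.

Follow $\Gamma$ from $t$ towards $t'$ until it first reaches distance $r$ from $\xi$. This arc is connected and has Euclidean diameter at least $r$. By Lemma 4.5, connected subsets of the support of $f_0$ have Euclidean diameter at most $3\sqrt n\,r/\kappa<r$. So the arc contains a point $\xi'$ with $f_0(\xi')=0$ and $|\xi'-\xi|\le r$.

The Lipschitz bounds for the bumps give $|f_1(\xi)-f_1(\xi')|\le C\,Sa(\xi,r)$. Hence
$$
Ta(\xi,r/\kappa)\le f_0(\xi)-f_0(\xi')\le\operatorname{osc}(f\circ\Gamma)+C\,Sa(\xi,r),
$$
where the oscillation is taken between $t$ and $t'$.

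**Step 3.** *Integration.* Use (4.1) and Lemma 4.6 on each line, and then integrate over lines by (4.3). This gives
$$
\iint Ta(\xi,r)^p\,d\mathfrak m\le C[f\circ\varphi]_{\sigma,p}^p+C\iint Sa(\xi,r)^p\,d\mathfrak m .
$$
Also, $Ta(\varphi(x),1)\le f(\varphi(x))$. Lemmas 4.2 and 4.3 now yield $\int(Ta)^p\,d\nu_\varphi\le CN_{\mathbb R}(\varphi)\|a\|^p$. ∎

## 5. The characterization

We can now state the main result. Written out, the testing constant $B(\nu_\varphi)$ is
$$
\sup_{(E,R)}\frac1{\operatorname{cap}(E,R)}\bigg(\int T\rho^{E,R}(\varphi(x),1)^p\,dx+\iint\frac{T\rho^{E,R}\big(\varphi(x),|\varphi(x)-\varphi(y)|\big)^p}{|x-y|^{m+\sigma p}}\,dx\,dy\bigg).
$$

**Theorem 5.1.** *Let $1<p<\infty$ and $0<s,\sigma<1$, and let $\varphi:\mathbb R^m\to\mathbb R^n$ be a Borel map.*

*(a) If $\sigma p>1$, then $C_\varphi:W^{s,p}(\mathbb R^n)\to W^{\sigma,p}(\mathbb R^m)$ is bounded if and only if $B(\nu_\varphi)<\infty$. More precisely,*
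$$
C^{-1}B(\nu_\varphi)\le N_{\mathbb R}(\varphi)\le CB(\nu_\varphi).
$$

*(b) Without any restriction on $\sigma p$, we have $N_X(\varphi)\le CB(\nu_\varphi)$ for every Banach space $X$, and $B(\nu_\varphi)\le CN_{\ell^1}(\varphi)$.*

*Proof.* Theorem 3.1 and Proposition 4.1 give the upper bounds for $N_X(\varphi)$. The lower bounds follow from $B\le\Lambda$, together with Theorem 4.7 for (a) and Proposition 4.4 for (b). ∎

In the subcritical range, the criterion can be stated without a dyadic grid.

**Corollary 5.2.** *Let $\varphi:\mathbb R^n\to\mathbb R^n$ be a Borel map, $0<s<1$ and $1<sp<n$. Then $C_\varphi$ is bounded on $W^{s,p}(\mathbb R^n)$ if and only if (1.1) holds with some $K<\infty$ for all finite measures $\mu\ge0$.*

*Proof.* Set $a_Q=(\mu(5Q)/c_Q)^{p'-1}$ and $b_Q=(\mu(Q)/c_Q)^{p'-1}$. Comparing balls and cubes gives
$$
C^{-1}Tb\big(\xi,\min(r,1)/\kappa\big)\le W\mu(\xi,r)\le C\,Ta(\xi,r).\tag{5.1}
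$$
As in [10], the quantities $\|a\|^p$, $\|b\|^p$ and $\int W\mu(\xi,1)\,d\mu$ are comparable. This follows by integrating (5.1) against $\mu$, writing $5Q$ as a union of $5^n$ cubes, and subdividing the cubes of side greater than $1/\kappa$. Necessity of (1.1) is therefore a consequence of Theorem 4.7.

Conversely, assume (1.1). Given $(E,R)$, form $\mu$ by spreading each mass $\mu_P$ from (2.1) uniformly over $P$. Then $\rho^{E,R}\le b$, with equality on the subcubes of $R$ that contain a member of $E$.

The remaining terms of $\|b\|^p$ form geometric series. Below each $P\in E$, the generations decay by the factor $2^{-sp(p'-1)}$. Above $R$, they decay by the factor $2^{-(n-sp)(p'-1)}$. Hence $\|b\|^p\le C\operatorname{cap}(E,R)$.

For the condenser $(\{Q\},Q)$, we have $W\mu(\xi,r)\ge1/C$ when $\xi\in Q$ and $r\ge\ell(Q)$. Thus (1.1) implies
$$
\nu_\varphi\{\xi\in Q,\ r\ge\ell(Q)\}\le CKc_Q .\tag{5.2}
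$$
For a general condenser, (5.1) bounds $T\rho^{E,R}(\xi,r)$ by $CW\mu(\xi,r)$ plus at most $C$ terms $\rho^{E,R}_Q$ with $\xi\in Q$ and $\ell(Q)\le r$. By (1.1) and (5.2), $B(\nu_\varphi)\le CK$, and Theorem 5.1 applies. ∎

**Corollary 5.3.** *Suppose that $0<s<1$, $sp>1$ and $C_\varphi$ is bounded on $W^{s,p}(\mathbb R^n)$. Then it is bounded on $W^{t,q}(\mathbb R^n;X)$ for every Banach space $X$ whenever $s\le t<1$ and $tq=sp$.*

*Proof.* The weights $c_Q$ and the measure $\nu_\varphi$ depend only on the product $sp$. By Theorem 4.7, $T:\ell^p(c)\to L^p(\nu_\varphi)$ is bounded. Testing on single cubes shows that $T:\ell^1(c)\to L^1(\nu_\varphi)$ is bounded as well. Apply the Riesz–Thorin theorem and Proposition 4.1. ∎

**Remark 5.4.** (a) We have not assumed that preimages of null sets are null. If $B(\nu_\varphi)<\infty$ and $f\in W^{s,p}$, the proof of Proposition 4.1 shows that the dyadic means of $f$ converge at $\varphi(x)$ for almost every $x$. The same estimates hold for this representative, so $C_\varphi$ is defined on the whole space.

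(b) If preimages of null sets are null, the closed graph theorem shows that boundedness is equivalent to the inclusion $C_\varphi W^{s,p}\subset W^{\sigma,p}$.

## 6. An example below the threshold

The assumption $\sigma p>1$ in Theorem 5.1(a) cannot simply be dropped. The example rests on the Markov convexity of Hilbert space, due to Lee, Naor and Peres [16]; we include the short argument for the case needed.

**Proposition 6.1.** *Let $m=n=1$, $p=2$ and $0<s=\sigma<1/2$. There is a Borel map $\varphi$ with $N_{\mathbb R}(\varphi)<\infty$ and $B(\nu_\varphi)=\infty$.*

*Proof.* Put $d=1-2s$ and $\beta=2^{-1/d}<1/2$. Construct the Cantor set in $[0,1]$ with ratio $\beta$. Its intervals $I_v$ are indexed by binary words $v$, and $G_v$ denotes the middle gap of $I_v$. Then $|G_v|^d$ is comparable to $2^{-|v|}$.

Write $f_v$ for the mean of $f$ over $G_v$, $\hat v$ for the parent of $v$, and $[f]_I$ for the seminorm over $I\times I$. By Jensen's inequality and the disjointness of the gaps,
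$$
\sum_{v\ne\emptyset}2^{-|v|}|f_v-f_{\hat v}|^2+\sum_v[f]_{G_v}^2\le C[f]_{s,2}^2 .\tag{6.1}
$$

**Step 1.** *An inequality on the tree.* Consider all triples $i=(k,v,v')$ with $k\ge0$ and $|v|=|v'|=t\ge2^k$, where $v$ and $v'$ share their first $t-2^k$ letters. Set $w_i=4^{-k}2^{-t}2^{-2^k}$. For fixed $v$, or fixed $v'$, these weights sum to at most $\frac43 2^{-t}$. We claim that
$$
\sum_iw_i|f_v-f_{v'}|^2\le C[f]_{s,2}^2 .\tag{6.2}
$$
Let $Y_t$ be the value of $f_v$ at the first $t$ letters of a uniformly random infinite word. Put $Z_t=Y_t-Y_{t-1}$, and let $D_j$ be the martingale difference operator for the $j$-th letter. The left side of (6.2) equals
$$
2\sum_k4^{-k}\sum_{t\ge2^k}\ \sum_{j=t-2^k+1}^t\mathbb E|D_jY_t|^2\le C\sum_{j\ge1}\sum_{t\ge j}\frac{\mathbb E\big|\sum_{l=j}^tD_jZ_l\big|^2}{(t-j+1)^2}.
$$
Hardy's inequality and orthogonality bound this by $C\sum_l\mathbb EZ_l^2$. Now (6.1) gives (6.2).

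**Step 2.** *The map.* For each $i$, choose an interval $\Omega_i$ of length $\delta_i$ and an integer $L_i$ with $L_i(\delta_i/L_i)^d=w_i$. Since $d<1$, we can take the $L_i$ so large that $\sum_i\delta_i^d/|G_v|\le1$. Place the $\Omega_i$ in disjoint unit intervals.

Divide $\Omega_i$ into $2L_i$ equal cells. Let $\varphi$ map these cells affinely onto $G_v$ and $G_{v'}$ in alternation. Elsewhere, let $\varphi$ be the identity.

**Step 3.** *Scalar boundedness.* For $s<1/2$, extension by zero [9, Section 1.4.4], the Poincaré inequality and scaling give
$$
[g\mathbf 1_I]_{s,2}^2\le C\big([g]_I^2+|I|^d|g_I|^2\big)\tag{6.3}
$$
for every bounded interval $I$. Also, functions with disjoint supports satisfy $[\sum g_j]_{s,2}^2\le2\sum[g_j]_{s,2}^2$.

The embedding $W^{s,2}\subset L^{2/d}$ on the unit intervals gives $\sum_i\delta_i^d|f_{\Omega_i}|^2\le C\|f\|_{s,2}^2$. By (6.3), the part of $f\circ\varphi$ outside $\bigcup\Omega_i$ thus has norm at most $C\|f\|_{s,2}$.

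On $\Omega_i$, write $f\circ\varphi$ as the sum of the constant $f_v$, the constant $f_{v'}-f_v$ on every second cell, and a function with mean zero on each cell. Then (6.3) and scaling yield
$$
\|(f\circ\varphi)\mathbf 1_{\Omega_i}\|_{s,2}^2\le C\Big(\frac{\delta_i^d}{|G_v|}\|f\|_{L^2}^2+w_i|f_v-f_{v'}|^2+w_i2^{|v|}\big([f]_{G_v}^2+[f]_{G_{v'}}^2\big)\Big).
$$
Summing and using (6.1) and (6.2), we obtain $N_{\mathbb R}(\varphi)<\infty$.

**Step 4.** *Failure of the test.* Choose bumps $\eta_v$ at scale $\beta^{|v|}$, equal to $1$ on $I_v$, whose supports are disjoint for distinct words of equal length. Let $F=(\eta_v)_{|v|\le2^{M+1}}$, with values in $\ell^1$. The proof of Lemma 4.2, with scales $\beta^t$, gives $\|F\|_{s,2}^2\le C2^M$.

Let $0\le k\le M$ and $2^M<t\le2^{M+1}$. If $v$ and $v'$ differ in letter $t-2^k+1$, then $\|F(\xi)-F(\zeta)\|_{\ell^1}\ge2^k$ on $G_v\times G_{v'}$. Pairs of adjacent cells in $\Omega_i$ therefore contribute at least $4^kw_i/C$ to $[F\circ\varphi]_{s,2}^2$. For fixed $k$ and $t$, the weights of these triples sum to $4^{-k}/2$. Hence
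$$
[F\circ\varphi]_{s,2}^2\ge(M+1)2^M/C .
$$
Thus $N_{\ell^1}(\varphi)=\infty$, and Theorem 5.1(b) gives $B(\nu_\varphi)=\infty$. ∎

## 7. Conclusions

Theorem 5.1 characterizes the Borel maps that preserve $W^{s,p}(\mathbb R^n)$ for $0<s<1$ and $sp>1$, and determines the operator norm up to constants. This covers the subcritical range $1<sp<n$, and in particular the Hilbert spaces $H^s(\mathbb R^n)$ with $1/2<s<1$. In this range, scalar boundedness implies boundedness for functions with values in any Banach space.

For $sp\le1$, the same test is sufficient and characterizes the Banach-valued problem. We have not characterized scalar boundedness in that range, and Proposition 6.1 shows that it requires a different criterion in general. Besov spaces $B^s_{p,q}$ with $q\ne p$ are also not covered.
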